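\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Universality of horofunction boundaries]
{The horofunction boundaries of nilpotent groups are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely generated nilpotent group $Q$, we construct a Cayley graph of a nilpotent extension of $Q$ in which every integer-valued $1$-Lipschitz function on $Q$ becomes a horofunction once a fixed homomorphism is added. Consequently, up to finite index, every subshift over a nilpotent group occurs in the horofunction boundary of a nilpotent group. The Busemann points behave in the opposite way: in any Cayley graph of polynomial growth, an invariant probability measure on them is carried by finite orbits. We end with a group of class three having a Busemann point that is not computable.
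\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group acts on the horofunction boundary of each of its Cayley graphs. We ask which dynamical systems can appear in this action when the group is nilpotent.

For $\Z^d$ the answer is known from the work of Rieffel~\cite{rieffel} and Develin~\cite{develin}: the boundary is countable, and its orbits are indexed by the proper faces of the convex hull of the generators. Walsh~\cite{walsh} showed that part of this picture survives in any nilpotent group $G$ with finite symmetric generating set $S$. Let $P$ be the convex hull of the image of $S$ in $(G/[G,G])\otimes\R$. His theorem is that the finite orbits of \emph{Busemann points}, that is, of limits of geodesic rays, correspond bijectively to the facets of $P$.

Much of the later interest comes from an observation of Karlsson~\cite{karlsson}. A finite orbit of horofunctions gives a homomorphism from a finite-index subgroup onto $\Z$, and finding one is the main step in Gromov's theorem on polynomial growth. This led to several conjectures saying that groups of slow growth have small or simple boundaries; see~\cite{tointon_yadin,bader_finkelshtein,rongeorge_yadin}. The strongest results in the other direction appear to be those of Bodart and Tashiro~\cite{bodart_tashiro}. They showed that the Heisenberg group has uncountably many horofunctions, and that the Cartan group has uncountably many Busemann points and acts non-trivially on its horofunctions modulo bounded functions.

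Every horofunction of a Cayley graph is integer valued and $1$-Lipschitz. Our main theorem says that, along a quotient of the group, there need be no other constraint.

\begin{theorem}\label{thm:universal}
Let $Q$ be a nilpotent group with a finite symmetric generating set $T$. There are a nilpotent group $G$ with a finite symmetric generating set $S$, a surjective homomorphism $\pi:G\to Q$, and a homomorphism $h:G\to\Z$ with the following property. If $f:Q\to\Z$ and $f(e)=0$, then
\[
h+f\circ\pi \text{ is a horofunction of $(G,S)$}
\iff f \text{ is $1$-Lipschitz on $(Q,T)$.}
\]
One may take $G$ to be any free nilpotent group of sufficiently large rank and class.
\end{theorem}

The map $f\mapsto h+f\circ\pi$ is equivariant, and every function with values in $\{0,1\}$ is $1$-Lipschitz. This gives the following.

\begin{corollary}\label{cor:subshifts}
Let $Q$ be a finitely generated nilpotent group.
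\begin{itemize}
\item[(i)] With $G$ and $S$ as above, every subshift of $\{0,1\}^Q$ that omits one of the two constant configurations embeds $G$-equivariantly in the horofunction boundary of $(G,S)$.
\item[(ii)] For any subshift $Y$ over $Q$, on any finite alphabet, there is a Cayley graph of a nilpotent group whose horofunction boundary contains a copy of $Y$. The embedding is equivariant for a finite-index subgroup that maps onto $Q$.
\end{itemize}
\end{corollary}

The boundary of a Cayley graph is itself a subshift, so, up to finite index and a kernel, this determines which systems occur. With $Q=\Z$, a single Cayley graph has every minimal binary subshift in its boundary. Some kernel is unavoidable: we show in Corollary~\ref{cor:entropy} that the action of the whole of a nilpotent group on its boundary has zero entropy.

Thus one cannot hope to list the minimal sets or invariant measures on the boundary of a nilpotent group. On the Busemann points, however, the invariant measures can be classified, for every generating set.

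\begin{theorem}\label{thm:rigid}
Let $G$ be a virtually nilpotent group with a finite symmetric generating set, and let $\mu$ be an invariant probability measure on its horofunction boundary. Then $\mu$-almost every Busemann point has a finite orbit.

In particular, if $G$ is nilpotent, the invariant probability measures on the Busemann points form a simplex whose vertices correspond to the facets of $P$.
\end{theorem}

In the last section we show that even one Busemann point may admit no formula. We give a nilpotent group of class three with a geodesic $n\mapsto t^n$ whose limit is not a computable function.

The proof of Theorem~\ref{thm:universal} forces geodesics to pass through the zero set of a polynomial. The idea of constraining paths by the positivity of a moment is present in~\cite[Example~1]{walsh} and in~\cite{bodart_tashiro}. Diophantine equations have been encoded in nilpotent groups for the study of membership problems, for instance in~\cite{klz,romankov}. What is needed here is an encoding that no bounded number of extra letters can evade, and that leaves no trace on the horofunction in the remaining directions. Our generating sets are designed for the purpose. We do not settle the conjecture of Bodart and Tashiro that \emph{every} Cayley graph of a group that is not virtually abelian has uncountable boundary.

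\section{The Horofunction Boundary}

Let $G$ be an infinite group with a finite symmetric generating set $S$. We write $|g|$ for the word length, $d(x,y):=|x^{-1}y|$ for the word metric, and $B(r)$ for the ball of radius $r$ about the identity $e$. For $z\in G$, put
\[
\psi_z(x):=d(x,z)-d(e,z).
\]
A \emph{horofunction} is a pointwise limit of such functions that is not itself one of them. The horofunctions form a compact metrisable space, on which $G$ acts by
\[
(g\cdot\xi)(x)=\xi(g^{-1}x)-\xi(g^{-1}).
\]
Recording the increments $\xi(xs)-\xi(x)$, for $x\in G$ and $s\in S$, identifies this space with a subshift on the alphabet $\{-1,0,1\}^S$.

If $\xi$ is a horofunction, every vertex has a neighbour at which $\xi$ is smaller by one. So there are infinite paths $\gamma$ in the Cayley graph with $\xi(\gamma_i)=\xi(\gamma_0)-i$ for all $i$. We call these \emph{descending rays} of $\xi$. It follows that a pointwise limit of the $\psi_z$ is a horofunction exactly when it is unbounded below.

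A Busemann point is a limit $\xi=\lim_i\psi_{\gamma_i}$ along a geodesic ray $\gamma$. In this case $\gamma$ is a descending ray of $\xi$, and, since distances are integers, for each $y\in G$ we have
\begin{equation}\label{eqn:busemann}
\xi(y)=d(y,\gamma_i)+\xi(\gamma_i)\qquad\text{for all large $i$.}
\end{equation}
The set of Busemann points is a Borel image of the space of geodesic rays, and so is measurable for every Borel probability measure.

We shall produce horofunctions as follows.

\begin{prop}\label{prop:criterion}
Let $\xi:G\to\Z$ be unbounded below, with $\xi(e)=0$. Then $\xi$ is a horofunction if and only if, for every finite $\Omega\subset G$, there is an $x\in G$ such that $|xg|-\xi(g)$ is the same for all $g\in\Omega$.
\end{prop}
\begin{proof}
We may assume that $e\in\Omega$. Since $\psi_{x^{-1}}(g)=|xg|-|x|$, the condition then says that $\psi_{x^{-1}}$ agrees with $\xi$ on $\Omega$.
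\end{proof}

\section{Preliminaries on Nilpotent Groups}

We use three standard facts about a finitely generated nilpotent group. Its subgroups are finitely generated. If it is torsion free, it embeds in a group $\UT_N(\Z)$ of unitriangular integer matrices~\cite{segal}. Finally, $|B(r)|$ lies between two positive multiples of $r^D$, for some integer $D$~\cite{bass}.

\begin{lemma}\label{lem:thick}
Let $H$ be a nilpotent group generated as a group by a finite set $V$, and let $g_1,\dots,g_k\in H$. There is an $x\in H$ such that each $xg_i$ is a product of elements of $V$.
\end{lemma}
\begin{proof}
Let $V^*$ be the monoid generated by $V$. By \cite[Lemma~4.2]{walsh}, for every $g\in H$ there is an $x\in V^*$ with $gx\in V^*$. Applying this to $V^{-1}$ and $g^{-1}$, and inverting, gives an $x\in V^*$ with $xg\in V^*$. If $x'$ works for $g_1,\dots,g_{k-1}$, choose $x''\in V^*$ with $x''x'g_k\in V^*$, and take $x:=x''x'$.
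\end{proof}

The next two lemmas are well known. We include the short proofs.

\begin{lemma}\label{lem:bounded}
Let $M$ be a nilpotent group generated by a finite set $X$. There is an $l$ such that every element of $M$ is a product of at most $l$ powers of elements of $X$.
\end{lemma}
\begin{proof}
Let $c$ be the class of $M$. The last non-trivial term of the lower central series is abelian, and is generated by the finitely many commutators $[x_1,\dots,x_c]$ with $x_i\in X$. The $k$th power of such a commutator is $[x_1^k,x_2,\dots,x_c]$, which is a product of a bounded number of powers of elements of $X$. Now factor out this term and use induction on $c$.
\end{proof}

The following is due to Guichardet~\cite{guichardet}; see also~\cite{shalom}.

\begin{lemma}\label{lem:cocycle}
Let $\rho$ be an orthogonal representation of a finitely generated nilpotent group $N$ on a real Hilbert space, with no non-zero invariant vector. If $b(gg')=b(g)+\rho(g)b(g')$ for all $g,g'\in N$, then $\|b(g)\|=o(|g|)$ as $|g|\to\infty$.
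\end{lemma}
\begin{proof}
Fix a finite symmetric generating family $(s)$. The cocycles form a Hilbert space with squared norm $\sum_s\|b(s)\|^2$. A cocycle is orthogonal to all the coboundaries $g\mapsto\rho(g)v-v$ exactly when $\sum_s b(s)=0$.

We show by induction on the class that such a cocycle vanishes. For central $z$ we have $(\rho(s)-1)b(z)=(\rho(z)-1)b(s)$. Summing over $s$ shows that $b(z)$ is the average of the vectors $\rho(s)b(z)$. It is therefore invariant, and hence zero. The same identity now shows that $b$ takes values in the subspace fixed by the centre. So $b$ descends to the quotient by the centre, and the induction hypothesis applies.

Thus every cocycle is a limit of coboundaries. If $b$ is within $\epsilon$ of the coboundary of $v$, then $\|b(g)\|\le\epsilon|g|+2\|v\|$.
\end{proof}

\section{Lipschitz Functions and Horofunctions}

We first need one polynomial that can describe any finite set. For $x\in\Z^d$, $a=(a_0,\dots,a_{d+2})\in\Z^{d+3}$ and $y\in\Z^5$, let
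\[
\Phi(x,a,y):=\Big(a_{d+1}-\sum_{l=1}^d x_l^2-\sum_{l=1}^4y_l^2\Big)^2
+\Big(a_{d+2}-y_5\big(a_0+\sum_{l=1}^d a_lx_l\big)\Big)^2 .
\]
This polynomial has degree $6$. The proof of the next lemma is G\"odel's coding of finite sequences.

\begin{lemma}\label{lem:godel}
For every finite $X\subset\Z^d$ there is an $\alpha\in\Z^{d+3}$ such that
\[
X=\{x\in\Z^d\mid \Phi(x,\alpha,y)=0\text{ for some }y\in\Z^5\}.
\]
\end{lemma}
\begin{proof}
Choose $\alpha_{d+1}\ge0$ so that $X$ lies in $X':=\{x\in\Z^d\mid\sum x_l^2\le\alpha_{d+1}\}$. By the four squares theorem, the first bracket can be made zero exactly when $x\in X'$.

Take an affine function $\ell$ with integer coefficients that is injective and positive on $X'$, and let $C$ be its maximum there. Define $\alpha_0,\dots,\alpha_d$ by
\[
\alpha_0+\sum_l\alpha_lx_l=D(x):=1+C!\,\ell(x).
\]
The integers $D(x)$, for $x\in X'$, are greater than $1$. They are pairwise coprime: a prime dividing two of them divides their difference, so is at most $C$, and then divides none of them. Put $\alpha_{d+2}:=\prod_{x\in X}D(x)$. For $x\in X'$, the number $D(x)$ divides $\alpha_{d+2}$ exactly when $x\in X$.
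\end{proof}

We now construct $G$, assuming for the moment that $Q\le\UT_N(\Z)$. Write $[q]\in\Z^{N^2}$ for the list of entries of $q\in Q$, and put $d:=N^2+1$. Let $A:=\Z^{d+10}$, with coordinates
\[
a\in\Z^{d+3},\qquad y\in\Z^5,\qquad b\in\Z,\qquad c\in\Z,
\]
and let $\Lambda:=Q\times A\times\Z$, the last coordinate being called $j$.

Let $\cP$ be the additive group of integer polynomials of degree at most $6$ in the variables $([q],a,y,b,c,j)$, and let $L:=\Hom(\cP,\Z)$. Left multiplication in $\Lambda$ acts on these variables by affine substitutions that are simultaneously unitriangular. Hence $\Lambda$ acts on $\cP$, and on $L$, by matrices that are unitriangular in a suitable basis. If $\delta_\lambda\in L$ denotes evaluation at $\lambda\in\Lambda$, then $\lambda\cdot\delta_{\lambda'}=\delta_{\lambda\lambda'}$. The group
\[
G:=\big((L\oplus L)\rtimes\Lambda\big)\times\Z
\]
is finitely generated and nilpotent. We write its elements as $(w_1,w_2;\lambda;i)$.

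The coordinates $c$, $j$ and $i$ are homomorphisms from $G$ to $\Z$. So are $\sigma_1:=w_1(1)$ and $\sigma_2:=w_2(1)$, where $1$ is the constant polynomial. Let $\pi:G\to Q$ be the projection, and let
\[
h:=\sigma_1+\sigma_2+j+i .
\]

Define $\Psi\in\cP$ by
\[
\Psi:=\Phi\big(([q],\,c-b),\,a,\,y\big)+j^2 .
\]
Let $\cT\le\cP$ be generated by $1$, $\Psi$, $b$, $b^2$ and all the $a_l$ and $a_l^2$. Let $\cT^\perp\le L$ be its annihilator, and let $L_0\le L$ be the annihilator of $1$. Choose finite symmetric generating sets $R_1$ of $\cT^\perp$ and $R_2$ of $L_0\oplus L_0$, both containing zero. Let $U:=\{-1,0,1\}^{d+10}\subset A$.

The generating set $S$ consists of the following elements and their inverses:
\begin{itemize}
\item[(1)] $(0,0;(\tau,v,0);0)$, for $\tau\in T\cup\{e\}$ and $v\in U$;
\item[(2)] $t:=(\delta_e,0;e;0)$;
\item[(3)] $u_w:=(w,\delta_e;e;0)$, for $w\in R_1$;
\item[(4)] $(0,0;(e,v,1);0)$, for $v\in U$;
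\item[(5)] $(w_1,w_2;e;1)$, for $(w_1,w_2)\in R_2$.
\end{itemize}
Types (1) and (4) generate $\Lambda$, and type (5) generates $(L_0\oplus L_0)\times\Z$. Together with $t$ and $u_0$, they generate $G$. The homomorphism $h$ is $0$ on type (1) and $1$ on the other types. By inspection, every $s\in S$ satisfies
\begin{equation}\label{eqn:excess}
1-h(s)\ge c(s)-j(s)\qquad\text{and}\qquad 1-h(s)\ge|\pi(s)|_T .
\end{equation}

The \emph{position} of a letter in a word is the $\Lambda$-component of the product of the preceding letters. The $L\oplus L$-component of the product of a word is the sum of those of its letters, each acted on by its position. So a long power of $t$ records where it was applied. The letters $u_w$ can erase this record, except for the values of the polynomials in $\cT$. We shall use what remains to force a geodesic through a zero of $\Psi$, without specifying which one.

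\begin{prop}\label{prop:main}
Let $f:Q\to\Z$ be $1$-Lipschitz, and let $\Omega\subset G$ be finite and non-empty. There is an $x\in G$ such that $|xg|-h(g)-f(\pi(g))$ is the same for all $g\in\Omega$.
\end{prop}
\begin{proof}
Let $E:=\pi(\Omega)$. After adding a constant, we may assume that $f\ge0$ on $E$. Apply Lemma~\ref{lem:godel} to $\{([q],f(q))\mid q\in E\}$ to obtain $\alpha$, and for each $q\in E$ choose $y_q$ with $\Phi(([q],f(q)),\alpha,y_q)=0$. Let $\beta$ be an integer exceeding $|q|_T$ for all $q\in E$, and exceeding the absolute values of all coordinates of $\alpha$ and of the $y_q$. For $q\in E$, put
\[
\lambda_q:=\big(q,\ (\alpha,\,y_q,\,\beta,\,\beta+f(q)),\ 0\big)\in\Lambda .
\]
By the choice of $\beta$, this is a product of $\beta+f(q)$ letters of type (1).

The polynomial
\[
p:=\Psi+\sum_l(a_l-\alpha_l)^2+(b-\beta)^2
\]
belongs to $\cT$, takes non-negative integer values on $\Lambda$, and vanishes at every $\lambda_q$. By the choice of $\alpha$,
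\begin{equation}\label{eqn:zeros}
p(\lambda)=0\quad\Longrightarrow\quad
\pi(\lambda)\in E,\quad j(\lambda)=0,\quad c(\lambda)=\beta+f(\pi(\lambda)).
\end{equation}

Fix $q_0\in E$ and write $\lambda_0:=\lambda_{q_0}$. Each generator of $\cT$ has the same value at all the $\lambda_q$, so $\delta_{\lambda_0}-\delta_{\lambda_q}\in\cT^\perp$. Choose $K$ such that each of these differences is a sum of exactly $K$ elements of $R_1$. We take
\[
x:=\big(n\delta_{\lambda_0},\ n(K+1)\delta_e;\ (e,0,m);\ m'\big),
\]
where first $m$, then $m'$, and finally $n$ are chosen large. We claim that, for $g\in\Omega$ and $q:=\pi(g)$,
\begin{equation}\label{eqn:length}
|xg|=h(xg)+\beta+f(q).
\end{equation}
This will prove the proposition. Observe that the $L\oplus L$-component of $xg$ is
\begin{equation}\label{eqn:component}
\big(n\delta_{\lambda_0},\ n(K+1)\delta_e\big)+(\text{a term independent of $n$ and $m'$}).
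\end{equation}

\emph{Upper bound.} Form a word from the following blocks, in order:
\begin{itemize}
\item $nK$ letters $u_w$ whose indices $w$ add up to $n(\delta_{\lambda_0}-\delta_{\lambda_q})$, followed by $n+\sigma_2(g)$ copies of $u_0$;
\item $\beta+f(q)$ letters of type (1), with product $\lambda_q$;
\item $n+\sigma_1(g)$ copies of $t$;
\item $m+j(g)$ letters of type (4), which change the $A$-coordinate from that of $\lambda_q$ to that of $g$.
\end{itemize}
The last block exists for all $g\in\Omega$ once $m$ is large enough. The product of this word has the same $\Lambda$-component as $xg$, and its $L\oplus L$-component is
\[
\big(n\delta_{\lambda_0}+\sigma_1(g)\delta_{\lambda_q},\ (n(K+1)+\sigma_2(g))\delta_e\big).
\]
This differs from~\eqref{eqn:component} by an element of $L_0\oplus L_0$ that does not depend on $n$ or $m'$. So, once $m'$ is large enough, we can complete the word with $m'+i(g)$ letters of type (5) to a word representing $xg$. All its letters have $h=1$, except for $\beta+f(q)$ letters with $h=0$. Hence $|xg|\le h(xg)+\beta+f(q)$.

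\emph{Lower bound.} Now $m$ and $m'$ are fixed, and ``bounded'' will mean bounded independently of $n$. Take a geodesic word representing $xg$. It contains at least $\sigma_1(xg)$ letters $t$ and at least $\sigma_2(xg)$ letters $u_w$. By the upper bound, the number of all other letters, inverses included, is at most
\[
j(xg)+i(xg)+\beta+f(q),
\]
which is bounded. Only these other letters change the position. So all positions lie in a finite subset of $\Lambda$ that does not depend on $n$, and each letter makes a bounded contribution to the $L\oplus L$-component.

Let $\nu\in\cP$ be the squared Euclidean distance from the coordinates of $e\in\Lambda$. Evaluate the second component of~\eqref{eqn:component} on $\nu$. The result is bounded, since $\nu(e)=0$. A letter $u_w$ at position $\lambda$ contributes $\nu(\lambda)$, which is at least $1$ unless $\lambda=e$. The letters $t$ contribute nothing, and the remaining letters contribute a bounded total. Therefore all but a bounded number of the letters $u_w$ have position $e$.

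Next evaluate the first component of~\eqref{eqn:component} on $p$. The result is again bounded, since $p(\lambda_0)=0$. A letter $u_w$ at position $e$ contributes $w(p)=0$. A letter $t$ at position $\lambda$ contributes the non-negative integer $p(\lambda)$. There are only a bounded number of further letters. As the number of letters $t$ tends to infinity with $n$, for large $n$ one of them has a position $\lambda$ with $p(\lambda)=0$.

Cut the word just before this letter, and let $q':=\pi(\lambda)$. Sum the first inequality of~\eqref{eqn:excess} over the part before the cut, and the second over the part after it. Using~\eqref{eqn:zeros}, we get
\[
|xg|-h(xg)\ \ge\ c(\lambda)-j(\lambda)+d_T(q',q)\ =\ \beta+f(q')+d_T(q',q).
\]
Since $f$ is $1$-Lipschitz, this is at least $\beta+f(q)$. This proves~\eqref{eqn:length}.
\end{proof}

To pass to free nilpotent groups, we lift horofunctions from quotients.

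\begin{lemma}\label{lem:lift}
Let $G$ be a group with a finite symmetric generating set $S$, and let $(\theta,\chi):G'\to G\times\Z$ be a surjective homomorphism from a finitely generated nilpotent group. Then $G'$ has a finite symmetric generating set $S'$, containing a preimage of $(s,0)$ for each $s\in S$, such that $\xi\circ\theta+\chi$ is a horofunction of $(G',S')$ whenever $\xi$ is a horofunction of $(G,S)$.
\end{lemma}
\begin{proof}
The group $\ker\theta$ is finitely generated, and $\chi$ maps it onto $\Z$. So it has a finite generating set $V$ on which $\chi=1$. Let $S'$ consist of $V$, a preimage of each $(s,0)$, and their inverses. Then $|g|_{S'}\ge|\theta(g)|_S+\chi(g)$ for all $g\in G'$.

Let $\Omega\subset G'$ be finite. By Proposition~\ref{prop:criterion}, there is an $x\in G'$ such that $|\theta(xg)|_S-\xi(\theta(g))$ is constant on $\Omega$. For $g\in\Omega$, lift a geodesic word for $\theta(xg)$ letter by letter, and let $z_g\in G'$ be its product. Then $xgz_g^{-1}\in\ker\theta$. By Lemma~\ref{lem:thick}, there is an $x'\in\ker\theta$ such that each $x'xgz_g^{-1}$ is a product of elements of $V$. The number of factors is necessarily $\chi(x'xg)$. Hence
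\[
|x'xg|_{S'}=|\theta(xg)|_S+\chi(x'xg)\qquad\text{for all $g\in\Omega$,}
\]
and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The group $Q$ is a quotient of a free nilpotent group on the set $T$, and a function on $Q$ is $1$-Lipschitz if and only if its pull-back is. So we may assume that $Q$ is torsion free, embed it in some $\UT_N(\Z)$, and use the construction above.

Let $f$ be $1$-Lipschitz with $f(e)=0$. The function $h+f\circ\pi$ tends to $-\infty$ along the negative powers of $t$. By Propositions~\ref{prop:main} and~\ref{prop:criterion}, it is a horofunction. Conversely, every $\tau\in T$ is the image of a generator with $h=0$. So, if $h+f\circ\pi$ is $1$-Lipschitz, then $f$ is too.

Every free nilpotent group of large enough rank and class maps onto $G\times\Z$. By Lemma~\ref{lem:lift}, it has the required property, with $\pi\circ\theta$ and $h\circ\theta+\chi$ in place of $\pi$ and $h$.
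\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subshifts}]
For $\omega\in\{0,1\}^Q$, the function
\[
\xi_\omega:=h+\omega\circ\pi-\omega(e)
\]
is a horofunction. The map $\omega\mapsto\xi_\omega$ is continuous, and it identifies only the two constant configurations. Since $h$ is a homomorphism, $g\cdot\xi_\omega=\xi_{\pi(g)\omega}$, where $(q\omega)(q'):=\omega(q^{-1}q')$. This proves (i).

For (ii), we may suppose that the alphabet is $\{0,1\}^k$. Let $Q':=Q\times\Z/(k+1)\Z$. Encode a point of $Y$ by the configuration on $Q'$ that is $0$ at $(q,0)$, and whose value at $(q,l)$, for $1\le l\le k$, is the $l$th bit of the symbol at $q$. This encoding is injective and $Q$-equivariant, and never gives the constant configuration $1$. Compose it with the map $\omega\mapsto\xi_\omega$ for $Q'$, and restrict the action to $\pi^{-1}(Q)$.
\end{proof}

\section{Invariant Measures and Finite Orbits}

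In this section, $G$ is any infinite virtually nilpotent group with a finite symmetric generating set $S$, and $N$ is a nilpotent normal subgroup of finite index. Let $\mu$ be an $N$-invariant, $N$-ergodic probability measure on the horofunction boundary. Define
\[
F(x):=\int\xi(x)\,d\mu(\xi)\qquad\text{and}\qquad\eta_\xi:=\xi-F .
\]
The function $F$ is $1$-Lipschitz, so each $\eta_\xi$ is $2$-Lipschitz. By invariance, for $n\in N$ and $x\in G$,
\begin{equation}\label{eqn:equivariant}
F(nx)=F(n)+F(x)\qquad\text{and}\qquad
\eta_\xi(nx)=\eta_\xi(n)+\eta_{n^{-1}\cdot\xi}(x).
\end{equation}

\begin{lemma}\label{lem:sublinear}
For almost every $\xi$, we have $\liminf_{r\to\infty}\frac1r\max_{B(r)}|\eta_\xi|=0$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:equivariant}, the map sending $n$ to the function $\xi\mapsto\eta_\xi(n)$ is a cocycle with values in the mean-zero subspace of $L^2(\mu)$. By ergodicity, this subspace has no non-zero invariant vector. Lemma~\ref{lem:cocycle} gives $\int|\eta_\xi(x)|\,d\mu=o(|x|)$ for $x\in N$, and hence for $x\in G$.

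Let $\epsilon>0$. By the growth estimate of Section~3, the ball $B(r)$ can be covered by $C_\epsilon$ balls of radius $\epsilon r$ with centres in $B(r)$, where $C_\epsilon$ is independent of $r$. So
\[
\int\max_{B(r)}|\eta_\xi|\,d\mu\le2\epsilon r+C_\epsilon\,o(r).
\]
As $\epsilon$ is arbitrary, the left-hand side is $o(r)$. Now apply Fatou's lemma.
\end{proof}

Define the \emph{slack} of a directed edge $(x,xs)$ of the Cayley graph to be
\[
1+F(xs)-F(x)\ge0 .
\]
It is $N$-invariant, so takes only finitely many values. Call an edge \emph{tight} if its slack is zero. The \emph{clusters} are the connected components of the undirected graph on $G$ formed by the tight edges. They are permuted by $N$.

If $(x,xs)$ is tight, then the non-negative function $\xi\mapsto1+\xi(xs)-\xi(x)$ has integral zero. It follows that, for almost every $\xi$, the function $\eta_\xi$ is constant on each cluster. Call $\xi$ \emph{typical} if it has this property and satisfies the conclusion of Lemma~\ref{lem:sublinear}.

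\begin{lemma}\label{lem:normal}
There are a normal subgroup $M$ of $N$ and a constant $C$ such that
\begin{itemize}
\item[(i)] $d(Mx,My)\le C$ whenever $x$ and $y$ lie in the same cluster;
\item[(ii)] $|\eta_\xi(mx)-\eta_\xi(x)|\le C$ for all typical $\xi$, all $m\in M$ and all $x\in G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be generated by the stabilisers in $N$ of all the clusters. It is normal in $N$.

To prove (i), join $x$ to $y$ by a path in their cluster. Suppose it visits $v$ and later $nv$, with $n\in N$. Then $n$ stabilises the cluster. We may translate the part up to $v$ by $n$ and delete the part between $v$ and $nv$. Repeating this, we obtain a path of length less than $[G:N]$ from a point of $Mx$ to $y$.

For (ii), choose finitely many generators $g_k$ of $M$, where $g_k$ stabilises the cluster of a point $x_k$. For $n\in N$ and $l\in\Z$, the points $nx_k$ and $ng_k^lx_k$ lie in the same cluster. Hence
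\[
|\eta_\xi(ng_k^l)-\eta_\xi(n)|\le4|x_k| .
\]
By Lemma~\ref{lem:bounded}, the oscillation of $\eta_\xi$ on $nM=Mn$ is bounded independently of $n$ and $\xi$. Finally, every $x\in G$ can be written $nx_0$, with $n\in N$ and $x_0$ in a fixed finite set, and then $d(mx,mn)=|x_0|$ for all $m$.
\end{proof}

\begin{lemma}\label{lem:rays}
A descending ray of a typical horofunction has only finitely many edges that are not tight.
\end{lemma}
\begin{proof}
Along a descending ray $\gamma$ of $\xi$, the function $\eta_\xi$ decreases at each step by the slack of the edge. Suppose that infinitely many edges of $\gamma$ are not tight, and let $\kappa>0$ be the least positive slack. Let $x$ be the point reached just after the $k$th of these edges. Then $\eta_\xi(x)\le\eta_\xi(\gamma_0)-\kappa k$.

By Lemma~\ref{lem:normal}(i), there is a $y\in Mx$ with $|y|\le|\gamma_0|+(C+1)k$. By part (ii),
\[
\eta_\xi(y)\le\eta_\xi(\gamma_0)+C-\kappa k .
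\]
Since there is such a $y$ for every $k$, this contradicts the conclusion of Lemma~\ref{lem:sublinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By the ergodic decomposition, it is enough to consider an $N$-ergodic measure $\mu$ as above.

For a cluster $Z$, let $X_Z$ be the set of horofunctions $\xi$ for which $\eta_\xi$ attains its minimum, and attains it only in $Z$. These Borel sets are pairwise disjoint, and $n\cdot X_Z=X_{nZ}$ for $n\in N$, by~\eqref{eqn:equivariant}. So $\mu(X_Z)=0$ whenever the $N$-orbit of $Z$ is infinite. Let $\xi$ be a typical Busemann point outside these countably many null sets. We show that its orbit is finite.

Let $\gamma$ be a geodesic ray converging to $\xi$. By Lemma~\ref{lem:rays}, it eventually stays in one cluster $Z$. For $y\in G$ and large $i$, equation~\eqref{eqn:busemann} gives
\[
\eta_\xi(y)-\eta_\xi(\gamma_i)=d(y,\gamma_i)+F(\gamma_i)-F(y).
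\]
The right-hand side is the total slack of a shortest path from $y$ to $\gamma_i$. It is non-negative, and can vanish only if $y\in Z$. As $\eta_\xi$ is constant on $Z$, we have $\xi\in X_Z$. So the stabiliser $H$ of $Z$ in $N$ has finite index.

Since $\xi$ is $1$-Lipschitz, \eqref{eqn:busemann} also gives
\[
\xi(y)=\min_{z\in Z}\big(d(y,z)+\xi(z)\big)\qquad\text{for all $y\in G$.}
\]
On $Z$, the function $\xi$ differs from $F$ by a constant. Therefore $\xi(ny)=F(n)+\xi(y)$ for all $n\in H$ and $y\in G$. This means that $H$ fixes $\xi$.

The last statement of the theorem now follows from the correspondence between facets and finite orbits of Busemann points in~\cite[Theorem~1.1]{walsh}.
\end{proof}

The same lemmas limit the invariant measures on the whole boundary.

\begin{corollary}\label{cor:entropy}
Let $G$ be an infinite nilpotent group with a finite symmetric generating set $S$. For each ergodic invariant probability measure $\mu$ on the horofunction boundary, there is an $s\in S$ such that $\xi(xs)=\xi(x)-1$ for all $x\in G$ and all $\xi$ in the support of $\mu$. The action of $G$ on the boundary has zero topological entropy.
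\end{corollary}
\begin{proof}
Take $N=G$. Descending rays exist, so by Lemma~\ref{lem:rays} some edge is tight. By invariance, all edges with the same label $s$ are tight. So the stated identity holds almost everywhere, and hence on the support.

It follows that the restriction to $B(r)$ of a horofunction in the support is determined by its values on $B(r)\setminus B(r-1)$. There are thus at most $(2r+1)^{|B(r)|-|B(r-1)|}$ such restrictions. By polynomial growth, there is a constant $C$ such that
\[
|B(r)|-|B(r-1)|\le C|B(r-1)|/r
\]
for infinitely many $r$. The corresponding balls $B(r-1)$ form a F\o lner sequence, and the count shows that $\mu$ has zero entropy. The variational principle for amenable groups~\cite{kerr_li} completes the proof.
\end{proof}

\section{A Busemann point that is not computable}

The Busemann points of the Heisenberg group with its usual generators are given by explicit formulas in~\cite[Section~5]{walsh}. In class three there need be no such formula, even for the simplest geodesics.

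\begin{theorem}
There are a nilpotent group $G$ of class three, a finite symmetric generating set $S$, and a generator $t\in S$ such that $n\mapsto t^n$ is a geodesic whose limit $\xi:G\to\Z$ is not computable.
\end{theorem}
\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{davis}, there is a Diophantine equation with a parameter $c$ such that the set of $c\in\Z$ for which it has an integer solution is not computable. Introduce new variables and use $2xy=(x+y)^2-x^2-y^2$ to replace it by a system in $x_1,\dots,x_k$ consisting of linear equations and equations $x_l=x_i^2$. We may assume that $c$ occurs only as the right-hand side of one linear equation. We may also assume that each equation $x_l=x_i^2$ is accompanied by an equation $x_i+x_{i'}=0$.

Substitute $x_i=n_i-n_0$, where $n_0,\dots,n_k$ range over the non-negative integers. Let $X$ be an indeterminate, and write $X_i:=X+n_i$. A linear equation $\sum_i a_ix_i=a$ is equivalent to the identity of polynomials
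\[
\sum_i a_i(X_i-X_0)=a .
\]
Given that $x_i+x_{i'}=0$, the equation $x_l=x_i^2$ is equivalent to
\[
X_i^2+X_{i'}^2-2X_0^2-2(X_l-X_0)=0 .
\]
Let $m$ be the number of equations, and let $W$ be the group of $m$-tuples of integer polynomials in $X$ of degree at most $2$. The system now has the form
\begin{equation}\label{eqn:system}
p_0(X+n_0)+\dots+p_k(X+n_k)=v_c ,
\end{equation}
where $p_0,\dots,p_k\in W$ are fixed, and $v_c\in W$ is a constant vector computable from $c$.

Let $G:=(W\oplus\Z^{k+1})\rtimes\langle t\rangle$, where $t$ has infinite order, and conjugation by $t$ substitutes $X+1$ for $X$ and fixes $\Z^{k+1}$. This group is nilpotent of class three. Let $e_0,\dots,e_k$ be the standard basis of $\Z^{k+1}$. Take as generators $t$, a basis of $W$, the elements $s_i:=(p_i,e_i)$, and their inverses. The exponent of $t$ is a homomorphism, so $n\mapsto t^n$ is a geodesic. Let $\xi$ be its limit.

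Put $g_c:=(v_c,\,e_0+\dots+e_k)$. A word representing $g_ct^n$ contains at least $n$ letters $t$, and contains each $s_i$. So $|g_ct^n|\ge n+k+1$. Equality holds exactly when some arrangement of just these letters represents $g_ct^n$. If $n_i$ is the number of letters $t$ before $s_i$, this happens exactly when~\eqref{eqn:system} has a solution with $0\le n_i\le n$ for all $i$.

Since $\xi(g_c^{-1})=\lim_n\big(|g_ct^n|-n\big)$, we have $\xi(g_c^{-1})=k+1$ if and only if the original equation is solvable with parameter $c$. Hence $\xi$ is not computable.
\end{proof}

\end{document}
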